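\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\YY}{\mathbf Y}
\newcommand{\frs}{\mathfrak s}
\newcommand{\frt}{\mathfrak t}
\DeclareMathOperator{\Neg}{Neg}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Classes of closed $K$-orbits on $G/B$]{A short proof of Wyser's formulas for the equivariant classes of closed $K$-orbits on $G/B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wyser found polynomials representing the torus-equivariant classes of the closed $K$-orbits on $G/B$ for seven families of classical symmetric pairs $(G,K)$. We give a short proof of all seven formulas. For each pair, one polynomial accounts for every closed orbit, and the sign attached to an orbit is the determinant of a Weyl group element. The two determinantal formulas, previously deduced from a result of Fulton, follow from a single identity among elementary symmetric polynomials.
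\end{abstract}

\maketitle

Let $G$ be a complex classical group, $B$ a Borel subgroup, and $K$ the fixed group of an involution $\theta$ of $G$. Each $K$-orbit closure on the flag variety $G/B$ has a class in $H_S^*(G/B)$, where $S$ is a maximal torus of $K$. Divided difference operators produce all of these classes from those of the closed orbits. The main theorem of Wyser's paper \cite[\S 2.3, Table 2]{Wyser} supplies the classes of the closed orbits for the seven pairs in Table \ref{tab:pairs} below. Five of his formulas are products, and two are determinants.

The proof in \cite{Wyser} uses localization, one pair at a time. The normal weights at the fixed points of an orbit are listed, and those carrying a minus sign are counted. A disconnected orbit is split into components, whose classes are found separately and then added. The values of the determinants are taken from Fulton \cite{Fulton}. Four of the cases are written out, and the other three are left to analogy.

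We also use localization, but replace those computations by three observations.
\begin{enumerate}
\item The product $\delta$ of the positive roots satisfies $w\delta=\det(w)\delta$. So at a suitable fixed point $w$ of a closed orbit, the normal weights multiply to $\det(w)\delta/\delta_K$, where $\delta_K$ is the corresponding product for $K$. They never have to be listed.
\item The Weyl group of $K$ is transitive on the fixed points of the orbit, whether or not the orbit is connected. So one fixed point is enough, and the components play no role.
\item Fulton's matrix is, up to signs and order, the coefficient matrix of the linear system
\[
e_i(\xx^2)-e_i(\yy^2)=\sum_j a_{ij}\,\bigl(e_j(\xx)-e_j(\yy)\bigr).
\]
Its determinant vanishes at the fixed points off the orbit because the system exhibits a kernel vector there. Its value on the orbit comes from differentiating the system.
\end{enumerate}
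The resulting proof covers all seven cases. It takes no lemma from \cite{Wyser} or \cite{Fulton}, and it does not use the classification of $K$-orbits. Its inputs are textbook facts on algebraic groups and the two general properties of equivariant cohomology stated in Section \ref{sec:background}.

Section 1 sets up notation and root data. In Section 2 we locate the closed orbits, reduce the problem to three conditions on a polynomial, and prove the formulas, which are stated as Theorem \ref{thm:main}. We end with two examples and an account of related work and of the ideas we have borrowed.

\section{Preliminaries}

\subsection{Notation}
All groups and cohomology rings are over $\C$. Let $V$ be the defining representation of $G$, and let $T$ be a maximal torus, with the usual coordinates $X_1,\dots,X_n\in\frt^*$. Then $V$ has a basis of weight vectors $v_i$ of weight $X_i$, together with $v_{-i}$ of weight $-X_i$ outside type $A$, and $v_0$ of weight $0$ in type $B$. The set $\Phi^+$ of positive roots consists of the $X_i-X_j$ with $i<j$, together with the $X_i+X_j$ outside type $A$, the $X_i$ in type $B$, and the $2X_i$ in type $C$. As in \cite{Wyser}, the Borel subgroup $B\supseteq T$ has roots $-\Phi^+$.

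The Weyl group $W$ consists of the permutations of $\{1,\dots,n\}$ in type $A$, the signed permutations in types $B$ and $C$, and the signed permutations with an even number of minus signs in type $D$. For $w\in W$, put $|w|(a)=|w(a)|$ and $\Neg(w)=\{1\le a\le n\mid w(a)<0\}$. For any list $\mathbf z=(z_1,\dots,z_n)$ we write
\[
z_{-i}=-z_i,\qquad w\mathbf z=(z_{w(1)},\dots,z_{w(n)}),\qquad \mathbf z^2=(z_1^2,\dots,z_n^2).
\]
We write $e_k(\mathbf z)$ for the $k$th elementary symmetric polynomial, so that $e_0=1$, and $e_k=0$ for $k<0$ or $k>n$.

An element $w$ acts on $\frt^*$ by $wX_i=X_{w(i)}$, with determinant $\det(w)=(-1)^{\#\Neg(w)}\sgn|w|$. The product $\delta$ of the positive roots satisfies $w\delta=\det(w)\delta$.

\subsection{The seven pairs}
The pairs are listed in Table \ref{tab:pairs}, numbered as in \cite{Wyser}. Throughout, $n=p+q$, with $n\geq 2$ in type $D$ and $q\ge1$ in case (7). In case (1), everything below applies equally to $(GL_n,GL_p\times GL_q)$.

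We call (4) and (6) the \textbf{determinantal cases}, and the others the \textbf{product cases}. In a determinantal case there is a single \textbf{block} of indices, $\{1,\dots,n\}$. In a product case there are two blocks,
\[
I=\{1,\dots,p\},\qquad
J=\begin{cases}\{p+1,\dots,n\}&\text{in cases (1), (2), (3), (5)},\\ \{p+2,\dots,n\}&\text{in case (7)}.\end{cases}
\]

In every case $\theta$ is conjugation by the operator which is $1$ on $V'$ and $-1$ on $V''$ for a splitting $V=V'\oplus V''$, so $K$ is the subgroup preserving both summands. The splittings are these:
\begin{itemize}
\item in (1), $V'=\langle v_i\mid i\in I\rangle$ and $V''=\langle v_j\mid j\in J\rangle$;
\item in (2), (3), (5), $V'=\langle v_{\pm i}\mid i\in I\rangle$ and $V''=(V')^\perp$;
\item in (7), $V'=\langle v_{\pm i}\mid i\in I\rangle\oplus\langle v_{p+1}+v_{-(p+1)}\rangle$ and $V''=(V')^\perp$;
\item in (4), (6), $V'=\langle v_1,\dots,v_n\rangle$ and $V''=\langle v_{-1},\dots,v_{-n}\rangle$.
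\end{itemize}
These are the realizations of \cite{Wyser}, written in a basis that diagonalizes $T$.

The identity component $S$ of $T\cap K$ is a maximal torus of $K$. Let $\rho:\frt^*\to\frs^*$ be restriction, and put $Y_i=\rho(X_i)$ and $\YY=(Y_1,\dots,Y_n)$. In cases (1)--(6), $S=T$. In case (7), $\frs$ is the hyperplane $X_{p+1}=0$, so that $Y_{p+1}=0$. Table \ref{tab:pairs} gives a positive system $\Phi_K^+$ for $K$. Let $\delta_K$ be the product of its elements, and let $B_K\supseteq S$ be the (connected) Borel subgroup of $K$ with roots $-\Phi_K^+$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|}
\hline
Case & $(G,K)$ & $\Phi_K^+$\\ \hline
(1) & $(SL_n,\ S(GL_p\times GL_q))$ & $Y_i-Y_j$\\
(2) & $(SO_{2n+1},\ S(O_{2p}\times O_{2q+1}))$ & $Y_i\pm Y_j$;\ \ $Y_k$ for $k\in J$\\
(3) & $(Sp_{2n},\ Sp_{2p}\times Sp_{2q})$ & $Y_i\pm Y_j$;\ \ $2Y_k$ for all $k$\\
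(4) & $(Sp_{2n},\ GL_n)$ & $Y_i-Y_j$\\
(5) & $(SO_{2n},\ S(O_{2p}\times O_{2q}))$ & $Y_i\pm Y_j$\\
(6) & $(SO_{2n},\ GL_n)$ & $Y_i-Y_j$\\
(7) & $(SO_{2n},\ S(O_{2p+1}\times O_{2q-1}))$ & $Y_i\pm Y_j$;\ \ $Y_k$ for $k\ne p+1$\\ \hline
\end{tabular}
\medskip
\caption{The seven pairs. The indices $i<j$ lie in a common block.}\label{tab:pairs}
\end{table}

No root of $G$ vanishes on $\frs$, so the centralizer of $S$ in $G$ is $T$. Hence $N_K(S)$ normalizes $T$. Its image $W_K$ in $W$ acts on $\frs^*$ by $uY_i=Y_{u(i)}$. Inspecting the monomial matrices in $G$ that preserve $V'$ and $V''$ gives
\[
W_K=\begin{cases}\{u\in W\mid |u|\text{ preserves }I\text{ and }J\}&\text{in the product cases},\\
\{u\in W\mid \Neg(u)=\emptyset\}&\text{in the determinantal cases}.\end{cases}
\]

\section{The Equivariant Classes of the Closed Orbits}

\subsection{Background on localization}\label{sec:background}
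Suppose that a torus $S$ acts on a smooth projective variety $M$ with finitely many fixed points. We use two standard facts, for which see \cite{AF}.

\begin{fact}\label{fact:injective}
A class in $H_S^*(M)$ is determined by its restrictions to the fixed points.
\end{fact}

\begin{fact}\label{fact:normal}
Let $Z\subseteq M$ be smooth, closed, $S$-stable and of pure dimension. The restriction of $[Z]$ to a fixed point $z$ is the product of the weights of $T_zM/T_zZ$ if $z\in Z$, and is $0$ otherwise.
\end{fact}

In our situation $T$ is the only maximal torus of $G$ containing $S$, so a Borel subgroup containing $S$ contains $T$. The $S$-fixed points of $G/B$ are therefore the points $wB/B$ with $w\in W$, which we denote simply by $w$. The tangent weights at $w$ are the $\rho(w\alpha)$ with $\alpha\in\Phi^+$. Let $x_i$ and $y_i$ be the equivariant first Chern classes of the line bundles $G\times^B\C_{X_i}$ and $G/B\times\C_{Y_i}$. Their restrictions are
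\begin{equation}\label{eq:restrict}
x_i|_w=Y_{w(i)},\qquad y_i|_w=Y_i.
\end{equation}

\subsection{Closed orbits and the reduction to one polynomial}
Write $Q_w=K\cdot wB/B$. This orbit depends only on the coset $W_Kw$. Order the signed indices by
\[
1\prec2\prec\dots\prec n\prec-n\prec\dots\prec-2\prec-1,
\]
so that a root $X_a-X_b$ is positive exactly when $a\prec b$.

\begin{definition}
An element $w\in W$ is \textbf{standard} if $w^{-1}$ is $\prec$-increasing on each block. In the product cases we also require $\Neg(w)=\emptyset$, and in case (7) we require in addition that $w(n)=p+1$.
\end{definition}

In case (7) these are the standard representatives of \cite{Wyser}. In cases (1)--(6), every coset $W_Kw$ contains a standard element. To find it, sort the list $w^{-1}(1),\dots,w^{-1}(n)$ within each block, after erasing its minus signs in the product cases.

\begin{prop}\label{prop:orbits}
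The closed $K$-orbits on $G/B$ are the $Q_w$ with $w$ standard. For such $w$, the tangent weights of $Q_w$ at $w$ are the elements of $\Phi_K^+$, and the set of $S$-fixed points of $Q_w$ is $W_Kw$.
\end{prop}

\begin{proof}
The root spaces of $K$ are root spaces of $G$, with one exception. In case (7), the root space for $Y_k$ (with $k$ a signed index) is the $\theta$-fixed line in the sum of the root spaces for $X_k\pm X_{p+1}$, which $\theta$ interchanges. Comparing Lie algebras, we see that $B_K\subseteq wBw^{-1}$ if and only if
\begin{equation}\label{eq:fixed}
w^{-1}\alpha\in\Phi^+\quad\text{for every root $\alpha$ of $G$ with }\rho(\alpha)\in\Phi_K^+.
\end{equation}

A standard $w$ satisfies \eqref{eq:fixed}, so $Q_w$ is an image of the complete variety $K/B_K$, and is closed. The stabilizer $H=K\cap wBw^{-1}$ is solvable and contains $B_K$, so its identity component is $B_K$. This gives the tangent weights. If $k\in K$ and $kwB/B$ is $S$-fixed, then $S$ and $k^{-1}Sk$ are maximal tori of $H$. They are conjugate in $H$, so $k\in N_K(S)H$. This gives the fixed points.

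Conversely, a closed orbit contains a $B_K$-fixed point $w$, by Borel's fixed point theorem. In cases (1)--(6), replace $w$ by the standard element of $W_Kw$. In case (7), condition \eqref{eq:fixed} for the roots $X_k\pm X_{p+1}$ says that $0<w^{-1}(k)<|w^{-1}(p+1)|$ for all $k\in I\cup J$. Thus $w^{-1}(p+1)=\pm n$, and the sign is $+$ because $\#\Neg(w)$ is even. Condition \eqref{eq:fixed} for the roots $X_i-X_j$ now shows that $w$ is standard.
\end{proof}

The labels used in \cite{Wyser} are read off as follows. Put $+$ in position $a$ if $|w(a)|\in I$, and $-$ if $|w(a)|\in J$; in the determinantal cases, use the sign of $w(a)$. This string is the clan of $Q_w$ in case (1), its left half in cases (2)--(6), and the part preceding the central pair $11$ in case (7).

\begin{prop}\label{prop:criterion}
Suppose that a polynomial $P(\xx;\yy)$ satisfies
\begin{itemize}
\item[(a)] $P(\xx;u\yy)=P(\xx;\yy)$ for $u\in W_K$;
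\item[(b)] $P(\YY;\YY)=\rho(\delta)/\delta_K$;
\item[(c)] $P(u\YY;\YY)=0$ for $u\in W\setminus W_K$.
\end{itemize}
Then for every standard $w$,
\begin{equation}\label{eq:uniform}
[Q_w]=\det(w)\,P(w^{-1}\xx;\yy).
\end{equation}
\end{prop}

\begin{proof}
By Fact \ref{fact:injective}, it is enough to compare the two sides at $uw$ for each $u\in W$. By \eqref{eq:restrict}, the right side restricts to $\det(w)P(u\YY;\YY)$. For the left side we use Fact \ref{fact:normal} and Proposition \ref{prop:orbits}.

If $u\notin W_K$, both restrictions are $0$. If $u=1$, they agree by (b), since
\[
[Q_w]|_w=\rho(w\delta)/\delta_K=\det(w)\,\rho(\delta)/\delta_K.
\]
If $u\in W_K$, each restriction at $uw$ is obtained by applying $u$ to the restriction at $w$. On the right this follows from (a). On the left it holds because a lift of $u$ to $N_K(S)$ carries the normal space of $Q_w$ at $w$ to its normal space at $uw$.
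\end{proof}

\subsection{The main theorem and its proof}
We need the following notation to state the formulas.

\begin{definition}
For $w\in W$, put
\begin{gather*}
l(w)=\#\{(a,b)\mid 1\le a<b\le n,\ |w(a)|\in J,\ |w(b)|\in I\},\\
\psi(w)=\#\Neg(w),\qquad \sigma(w)=\sum_{a\in\Neg(w)}(n-a).
\end{gather*}
With $\xx$ and $\yy$ lists of $n$ variables each, put
\[
c_k=e_k(\xx)+e_k(\yy),\qquad \Delta_m(\xx;\yy)=\det(c_{m+1+j-2i})_{1\le i,j\le m}.
\]
\end{definition}

In \cite{Wyser}, our $l(w)$ is written $l_p(|w|)$ in cases (1), (2), (3), (5), and $\tau_p(w)$ in case (7).

\begin{theorem}[Wyser]\label{thm:main}
Let $w\in W$ be arbitrary in cases (1)--(6), and standard in case (7). Then $Q_w$ is closed, every closed orbit arises in this way, and $[Q_w]\in H_S^*(G/B)$ is given by Table \ref{tab:formulas}.
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|l|}
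\hline
Case & $[Q_w]$\\ \hline
(1) & $(-1)^{l(w)}\prod_{i\in I,\,j\in J}(x_{w^{-1}(i)}-y_j)$\\
(2) & $(-1)^{l(w)}\,x_{|w|^{-1}(1)}\cdots x_{|w|^{-1}(p)}\prod_{i\in I,\,j\in J}(x_{w^{-1}(i)}^2-y_j^2)$\\
(3), (5) & $(-1)^{l(w)}\prod_{i\in I,\,j\in J}(x_{w^{-1}(i)}^2-y_j^2)$\\
(7) & $(-1)^{l(w)}\,x_1\cdots x_{n-1}\prod_{i\in I,\,j\in J}(x_{w^{-1}(i)}^2-y_j^2)$\\ \hline
(4) & $(-1)^{\psi(w)+\sigma(w)}\,\Delta_n(w^{-1}\xx;\yy)$\\
(6) & $(-1)^{\sigma(w)}\,2^{1-n}\,\Delta_{n-1}(w^{-1}\xx;\yy)$\\ \hline
\end{tabular}
\medskip
\caption{The classes of the closed orbits.}\label{tab:formulas}
\end{table}

\begin{proof}
In cases (1)--(6), the entry of the table depends only on the set $|w|^{-1}(I)$ (product cases) or $\Neg(w)$ (determinantal cases), and hence only on $W_Kw$. So we may always assume that $w$ is standard. Proposition \ref{prop:orbits} gives the statements about closedness. It remains to exhibit a polynomial $P$ satisfying (a)--(c), and to compute $\det(w)$.

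\medskip\noindent\emph{The product cases.}
Let
\[
R=\prod_{i\in I,\,j\in J}(x_i^d-y_j^d),
\]
where $d=1$ in case (1) and $d=2$ otherwise. Take
\[
P=\begin{cases}
R&\text{in cases (1), (3), (5)},\\
R\prod_{i\in I}x_i&\text{in case (2)},\\
R\prod_{i\in I}x_i\prod_{j\in J}(-x_j)&\text{in case (7)}.
\end{cases}
\]
Condition (a) is clear. For (b), cancel the factors listed in Table \ref{tab:pairs} from $\rho(\delta)$. In case (7), note that the factors of $\delta=\prod_{i<j}(X_i^2-X_j^2)$ involving $X_{p+1}$ restrict to $Y_i^2$ for $i\in I$ and to $-Y_j^2$ for $j\in J$.

For (c), suppose that $P(u\YY;\YY)\ne0$. The factor $R$ shows that $|u|(I)$ does not meet $J$. In case (7), the monomial factor shows that $|u|$ fixes $p+1$, since $Y_{p+1}=0$. Thus $|u|$ preserves $I$ and $J$, that is, $u\in W_K$.

Outside case (7), a standard $w$ is a permutation with $l(w)$ inversions, so \eqref{eq:uniform} is the formula in the table. In case (7), the last entry $w(n)=p+1$ creates $\#J$ further inversions, whose sign cancels the sign $(-1)^{\#J}$ in $P$. Since $w^{-1}(I\cup J)=\{1,\dots,n-1\}$, we again obtain the formula in the table.

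\medskip\noindent\emph{The determinantal cases.}
Take $P=\Delta_n$ in case (4) and $P=2^{1-n}\Delta_{n-1}$ in case (6). Condition (a) is clear. Reversing the order of both the rows and the columns gives
\begin{equation}\label{eq:reversed}
\Delta_m=\det(c_{2i-j})_{1\le i,j\le m}.
\end{equation}
Let $f(t)=\prod_k(1+x_kt)$ and $g(t)=\prod_k(1+y_kt)$. Since $g(t)f(-t)-f(t)g(-t)$ is odd in $t$, the even part of $\bigl(f(t)+g(t)\bigr)\bigl(f(-t)-g(-t)\bigr)$ is $f(t)f(-t)-g(t)g(-t)$. Comparing coefficients of $t^{2i}$ for $1\le i\le n$, we get
\begin{equation}\label{eq:key}
e_i(\xx^2)-e_i(\yy^2)=\sum_{j=1}^n(-1)^{i+j}c_{2i-j}\,\bigl(e_j(\xx)-e_j(\yy)\bigr).
\end{equation}
By \eqref{eq:reversed}, the matrix $A=\bigl((-1)^{i+j}c_{2i-j}\bigr)$ of this system has determinant $\Delta_n$.

Consider case (4). Substitute $\xx=u\YY$ and $\yy=\YY$ in \eqref{eq:key}, where $\Neg(u)\neq\emptyset$. The left sides vanish, while $e_1(u\YY)-e_1(\YY)\ne0$. So $A(u\YY;\YY)$ has a nonzero kernel vector, which proves (c).

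Next, differentiate \eqref{eq:key} with respect to $x_k$ and then put $\xx=\yy=\YY$. This gives the matrix equation
\[
\left(\frac{\partial\, e_i(\YY^2)}{\partial Y_k}\right)=A(\YY;\YY)\left(\frac{\partial\, e_j(\YY)}{\partial Y_k}\right).
\]
The Jacobian determinant of the elementary symmetric polynomials is the Vandermonde product $\prod_{i<j}(Y_i-Y_j)=\delta_K$. By the chain rule, the matrix on the left then has determinant $\prod_k2Y_k\prod_{i<j}(Y_i^2-Y_j^2)=\rho(\delta)$. Taking determinants proves (b).

Case (6) follows by division. For $m=n$, the last row in \eqref{eq:reversed} is $(0,\dots,0,c_n)$, so $\Delta_n=c_n\Delta_{n-1}$. If $\#\Neg(u)$ is even, then $c_n(u\YY;\YY)=2Y_1\cdots Y_n$, and therefore
\[
2^{1-n}\Delta_{n-1}(u\YY;\YY)=\frac{\Delta_n(u\YY;\YY)}{\prod_k2Y_k}.
\]
Passing from type $C$ to type $D$ divides $\rho(\delta)$ by the same product $\prod_k2Y_k$, and changes neither $\delta_K$ nor $W_K$. So (b) and (c) hold in case (6) as well.

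Finally, let $w$ be standard and $1\le a<b\le n$. In the $\prec$-increasing list $w^{-1}(1),\dots,w^{-1}(n)$, the entry $\pm b$ precedes the entry $\pm a$ exactly when $a\in\Neg(w)$. Hence $|w|$ has $\sigma(w)$ inversions, and $\det(w)=(-1)^{\psi(w)+\sigma(w)}$. In case (6), $\psi(w)$ is even. So in both cases \eqref{eq:uniform} is the formula in the table.
\end{proof}

\subsection{Two examples}
For $(Sp_4,GL_2)$, the system \eqref{eq:key} reads
\[
\begin{pmatrix}x_1^2+x_2^2-y_1^2-y_2^2\\ x_1^2x_2^2-y_1^2y_2^2\end{pmatrix}
=\begin{pmatrix}c_1&-2\\0&c_2\end{pmatrix}
\begin{pmatrix}x_1+x_2-y_1-y_2\\ x_1x_2-y_1y_2\end{pmatrix},
\]
so $P=c_1c_2$. The standard element with $w(1)=1$ and $w(2)=-2$ has determinant $-1$. Its orbit, labelled ${+}{-}{+}{-}$, has class $-(x_1-x_2+y_1+y_2)(y_1y_2-x_1x_2)$.

For $(SO_6,S(O_3\times O_3))$ we have $P=-x_1x_3(x_1^2-y_3^2)$. The standard elements are $132$ and $312$, with determinants $-1$ and $1$. They give the classes $x_1x_2(x_1^2-y_3^2)$ and $-x_1x_2(x_2^2-y_3^2)$. All three answers agree with the appendix of \cite{Wyser}.

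\subsection{Other approaches and sources of the method}
The formulas, the strategy of checking them at fixed points, and the vanishing argument in the product cases are Wyser's \cite{Wyser}. The description of the closed orbits in Proposition \ref{prop:orbits} is well known \cite{MO,RS}; we proved it to keep the argument self-contained. Conditions (b) and (c) are modelled on Graham's criterion for the class of the diagonal in a flag bundle \cite[Theorem 1.1]{Graham}, which corresponds to taking $T$ in place of $K$. The appendix of \cite{KP} surveys formulas for the diagonal, including those which De Concini obtained by equivariant methods.

The determinants $\Delta_m$ and their values at the points $(u\YY;\YY)$ are due to Fulton \cite[\S3]{Fulton}, and we claim no novelty for those values. The devices by which we obtain them are also classical. Writing one system of equations linearly in terms of another and taking the determinant is the B\'ezoutian construction from the theory of complete intersections \cite{SS}. The Jacobian of the basic invariants of any finite real reflection group is a nonzero multiple of $\delta$ \cite[\S3.13]{Humphreys}. The matrix in \eqref{eq:reversed} is a Hurwitz matrix, and its evaluation at $\xx=\yy$ amounts to Orlando's formula \cite{Orlando}.

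Other representatives of the classes are known. In cases (1), (4) and (6), the closed orbits are Richardson varieties, so their classes are products of two Schubert classes; see \cite[\S2.5]{Wyser}, and \cite{WY} for case (1). Marberg and Pawlowski \cite{MP} have recently constructed representatives in ordinary cohomology for all the classical pairs. These constructions rest on the theory of Schubert polynomials, and in general they give polynomials different from those of Table \ref{tab:formulas}.

\end{document}
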